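\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,parskip,times}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\div\relax
\DeclareMathOperator\div{div}
\DeclareMathOperator\curl{curl}
\DeclareMathOperator\Id{Id}
\DeclareMathOperator\supp{supp}
\newcommand\T{\mathbb T}
\newcommand\R{\mathbb R}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cS{\mathcal S}
\newcommand\cU{\mathcal U}
\newcommand\cN{\mathcal N}
\newcommand\ini{^{\mathrm{in}}}

\title[Instantaneous transitions for MHD]{Instantaneous transitions between smooth states of MHD: reconnection, gluing and planar rigidity}
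\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which states of the viscous, resistive magnetohydrodynamic (MHD) system on $\T^d$ can be approached through one instantaneous blowup at the critical rate. For $d\ge3$ the only constraint is the spatial mean: from any smooth datum there is a weak solution, classical for $t>0$, that follows any prescribed classical solution with the same mean arbitrarily well after an arbitrarily short time. This gives instantaneous dynamo action and reconnection to any link type. The planar system is rigid: a critical bound on the velocity forces the magnetic field to stay bounded, and no weaker rate does so. We also join any two classical solutions with equal mean, of MHD for $d\geq 3$ or of Navier--Stokes for $d\geq2$, by a weak solution in $L^{2,\infty}_tL^\infty_x$ whose singular times lie in a single convergent sequence.
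\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\nu,\eta>0$ and $d\ge2$. This paper concerns the MHD system
\begin{equation}\label{mhd}
\begin{split}
\partial_tu-\nu\Delta u+\div(u\otimes u-B\otimes B)+\nabla P&=0,\\
\partial_tB-\eta\Delta B+\div(B\otimes u-u\otimes B)&=0,\\
\div u=\div B&=0
\end{split}
\end{equation}
for a velocity $u$ and a magnetic field $B$ on $\T^d\times[0,T]$, both with values in $\R^d$. We write $V=(u,B)$. The case $B\equiv0$ is the Navier--Stokes system.

\begin{definition}\label{def:weak}
Let $V\ini=(u\ini,B\ini)$ be a pair of divergence-free distributions. A divergence-free pair $V\in L^2(\T^d\times(0,T))$ is a weak solution with datum $V\ini$ if
\begin{align*}
\langle u\ini,\varphi(0)\rangle+\int_0^T\!\!\int_{\T^d}u\cdot(\partial_t\varphi+\nu\Delta\varphi)+(u\otimes u-B\otimes B):\nabla\varphi&=0,\\
\langle B\ini,\varphi(0)\rangle+\int_0^T\!\!\int_{\T^d}B\cdot(\partial_t\varphi+\eta\Delta\varphi)+(B\otimes u-u\otimes B):\nabla\varphi&=0
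\end{align*}
for all smooth divergence-free $\varphi$ that vanish at $t=T$. It is classical on a time interval $I$ if it is smooth on $\T^d\times I$.
\end{definition}

Weak solutions are continuous in time as distributions, and they conserve the spatial mean of $V$. The system is invariant under $V\mapsto\lambda V(\lambda x,\lambda^2t)$, so the critical, or Type~I, rate for $\|V(t)\|_{L^\infty}$ is $t^{-1/2}$.

Cheskidov, Dai and Palasek \cite{CDP} discovered that a weak Navier--Stokes solution can leave a smooth datum by blowing up at this rate as $t\to0+$, while being classical for $t>0$. Dai \cite{Dai} extended this to \eqref{mhd}, with both fields blowing up. In both works the solution is the classical one plus one particular cascade and a small correction. This leaves open how far an instantaneous blowup can change the flow. Two instances of the question appear in the literature. Dai \cite{Dai} points out that her theorem resembles magnetic reconnection but gives no change of field-line topology. Dai and Yang \cite{DY} find that the magnetic cascade degenerates for planar fields, and suggest that the geometry may prevent magnetic blowup there. We answer the general question and both instances.

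\subsection{Main results}

All data are divergence-free. We place the blowup at $t=0$; a later blowup time is obtained by first following the classical solution.

\begin{theorem}\label{thm:main}
Let $d\ge3$, let $V\ini$ be smooth, and let $\cU=(U,H)$ be any classical solution on $[0,T]$ with the same mean as $V\ini$. There is $K<\infty$ such that for every $m\in\mathbb N$ and $0<\varepsilon<\min\{1,T\}$ there is a weak solution $V=(u,B)$ with datum $V\ini$ and the following properties.
\begin{enumerate}[1.]
\item $V$ is classical on $(0,T]$, and $\|V-\cU\|_{C^m(\T^d\times[\varepsilon,T])}\le\varepsilon$.
\item $\|V(t)\|_{L^\infty}\le Kt^{-1/2}$ on $(0,T]$, and $V\in L^2_tL^p_x$ for every $p<\infty$.
\item $\limsup_{t\to0+}\sqrt t\,\|V(t)\|_{L^\infty}\le C_*$, and along a sequence $t_n\to0+$,
\[
\|u(t_n)\|_{L^\infty}\ge c_*t_n^{-1/2},\qquad \|B(t_n)\|_{L^\infty}\ge c_*t_n^{-1/2}.
\]
Here $c_*,C_*>0$ depend only on $d,\nu,\eta$.
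\end{enumerate}
If $H(0)=B\ini$, the same holds for every $d\ge2$ with the lower bound on $B$ omitted. If $H(0)=B\ini=0$, one can then take $B\equiv0$.
\end{theorem}

Any stable feature of a magnetic field can therefore be created at once, even from $V\ini=0$.

\begin{corollary}\label{cor:reconnection}
Let $d=3$, let $V\ini$ be smooth, and let $\mathcal L$ be a smooth link in a ball of $\T^3$. There is $T>0$ such that for every small $\varepsilon>0$ some weak solution with datum $V\ini$ is classical on $(0,T]$, satisfies items 2 and 3 above, and has closed magnetic lines forming a link isotopic to $\mathcal L$ at every $t\in[\varepsilon,T]$. If $B\ini$ has mean zero, one may instead require the magnetic helicity to lie in any given nonempty open interval on $[\varepsilon,T]$.
\end{corollary}

For $d=2$ the condition $H(0)=B\ini$ cannot be removed.

\begin{theorem}\label{thm:planar}
Let $d=2$, $T>0$, and let $V\ini$ be smooth.
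\begin{enumerate}[1.]
\item Let $V$ be a weak solution with datum $V\ini$, classical on $(0,T]$, such that $\|u(t)\|_{L^\infty}\le Kt^{-1/2}$. Then, with $C=C(K,T,\eta,B\ini)$,
\[
\|B(t)\|_{L^\infty}\le C,\qquad \|B(t)-B\ini\|_{H^{-1}}\le C\sqrt t .
\]
If $B\ini=0$, then $B\equiv0$.
\item A classical solution $(U,H)$ on $[0,T]$ is a limit, locally uniformly in $t>0$, of such solutions with a common $K$ if and only if $H(0)=B\ini$ and $U$ has the same mean as $u\ini$.
\item Let $B\ini\not\equiv0$, and let $\omega:(0,T]\to[1,\infty)$ tend to $\infty$ as $t\to0+$. There is a weak solution with datum $V\ini$, classical on $(0,T]$, such that
\[
\|u(t)\|_{L^\infty}\le C\omega(t)t^{-1/2},\qquad\limsup_{t\to0+}\|B(t)\|_{L^\infty}=\infty .
\]
\end{enumerate}
\end{theorem}

With a sequence of blowups the target is reached exactly.

\begin{theorem}\label{thm:glue}
Let $d\ge3$, let $\cU^0,\cU^1$ be classical solutions on $[0,T]$ with the same mean, and let $0<s_0<s_1<\cdots$ converge to $s_\infty<T$. There is a weak solution
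\[
V\in L^{2,\infty}_tL^\infty_x\cap\bigcap_{p<\infty}L^2_tL^p_x
\]
that equals $\cU^0$ on $[0,s_0]$, equals $\cU^1$ on $[s_\infty,T]$, and is classical on every $(s_n,s_{n+1}]$. The same holds for the Navier--Stokes system in every dimension $d\ge2$.
\end{theorem}

Finally, the datum need not be smooth if no rate is required.

\begin{theorem}\label{thm:rough}
Let $d\ge3$ and $V\ini\in H^{-1}(\T^d)$. For every classical solution $\cU$ on $[0,T]$ with the same mean, and all $m,\varepsilon$, some weak solution with datum $V\ini$ satisfies item 1 of Theorem~\ref{thm:main}. In particular, every finite-energy datum has a global weak solution that is classical on $(0,\infty)$.
\end{theorem}

Rigorous reconnection for classical solutions of \eqref{mhd} was obtained for specially designed data in \cite{CCL,LP}. Corollary~\ref{cor:reconnection} allows any smooth datum and any final link, at the cost of one singular time. The two-dimensional fields in \cite{Dai} have a third component, so they do not conflict with Theorem~\ref{thm:planar}. For planar fields, \cite{DY} constructs Type~I velocity blowup with a nontrivial, controlled magnetic field. Theorem~\ref{thm:planar} shows that no construction can make $B$ blow up under that bound. A related planar rigidity for ideal MHD is proved in \cite{FLS}, and inverse cascades for advection--diffusion are studied in \cite{CLiu}.

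Buckmaster, Colombo and Vicol \cite{BCV} glued strong Navier--Stokes solutions with bounded energy and singular times of Hausdorff dimension less than one. Cheskidov and Luo \cite{CL} reached arbitrarily small dimension in $L^p_tL^\infty_x$, $p<2$. Theorem~\ref{thm:glue} gives a countable set and the weak endpoint $p=2$. The space $L^2_tL^\infty_x$ is impossible. A finite singular set would require finite-time blowup of an unforced classical solution, and so is impossible for $d=2$; see Remark~\ref{rem:optimal}.

The mechanism we use is not new. The transfer from a decaying high-frequency wave to low modes goes back to Bourgain and Pavlovi\'c \cite{BP}. Its iteration, the square-root recursion for amplitudes and the shrinking supports come from \cite{CP,Pal,CDP}. Miao, Nie and Ye \cite{MNY} iterate through exact solutions, as we do. Cheskidov and Hou \cite{CH} use the cascade to solve Navier--Stokes globally, smoothly for $t>0$, from large rough data; Theorem~\ref{thm:rough} is an MHD counterpart of their result. Our additions are a replacement principle valid around an arbitrary large solution (Proposition~\ref{prop:wave}) and a linear decomposition of the MHD stress for all $\nu,\eta$ (Lemma~\ref{lem:geometry}).

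We do not obtain bounded energy near the singular times. In particular, the conjecture of \cite{CDP2} that instantaneous blowup occurs in $L^\infty_tL^2_x\cap L^2_tH^1_x$ is not settled here.

\textbf{Organization of the paper.} Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:ideas} contains the stress decomposition and an outline. The waves are defined in Section~\ref{sec:blocks} and estimated in Section~\ref{sec:principal}. Section~\ref{sec:perturbation} inserts them into exact solutions. The theorems are proved in Section~\ref{sec:proofs}.

\section{Notations}\label{sec:notation}

The torus $\T^d=(\R/2\pi\mathbb Z)^d$ carries Lebesgue measure normalized to mass one, and $\|\cdot\|_p$ is the $L^p(\T^d)$ norm. Our conventions are $(a\otimes b)_{ij}=a_ib_j$, $(\nabla f)_{ij}=\partial_jf_i$ and $(\div M)_i=\sum_j\partial_jM_{ij}$. The symmetric and skew parts of a matrix $M$ are $M^s$ and $M^a$, and $\mathbb P$ is the Leray projection.

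For $V=(u,B)$ and a matrix field $M$, set
\begin{gather*}
V^\pm=u\pm B,\qquad LV=(\nu\Delta u,\eta\Delta B),\\
\cD M=(\mathbb P\div M^s,\div M^a),\qquad \cS V=2(\nabla u)^s+2(\nabla B)^a .
\end{gather*}
The pair $\cD M$ is divergence-free with mean zero. For scalar $f$ and divergence-free $V$,
\begin{equation}\label{DS}
\cD(f\Id)=0,\qquad \cD\cS V=\Delta V .
\end{equation}
Since $V^+\otimes V^-=(u\otimes u-B\otimes B)+(B\otimes u-u\otimes B)$, classical solutions satisfy
\begin{equation}\label{mild}
V(t)=e^{tL}V(0)-\cB(V,V)(t),\qquad \cB(V,W)(t):=\int_0^te^{(t-s)L}\cD(V^+\otimes W^-)\,ds .
\end{equation}

We estimate errors in the Wiener algebra, with norm $\|f\|_\cA=\sum_\xi|\hat f(\xi)|\ge\|f\|_\infty$. The projection $\mathbb P$ is bounded on $\cA$, so
\begin{equation}\label{bilinear}
\|\cB(V,W)(t)\|_\cA\le C\int_0^t(t-s)^{-1/2}\|V(s)\|_\cA\|W(s)\|_\cA\,ds .
\end{equation}

We use the standard local theory. A smooth datum has a unique classical solution, which continues as long as it stays bounded. Its derivatives on $[t_0,T]$ are bounded in terms of $t_0$, $T$ and its supremum on $[t_0/2,T]$.

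Put $c_0=\min\{\nu,\eta\}$. In Sections~\ref{sec:ideas}--\ref{sec:perturbation}, $C$ depends only on $d,\nu,\eta$, while $C_\theta,c_\theta$ depend also on a parameter $\theta$. Constants in $\lesssim$ and $O(\cdot)$ may depend on everything already fixed, but not on $x$, $t$ or the frequency $N$.

\section{Main ideas of the construction}\label{sec:ideas}

\subsection{Geometric lemma}

A triple $(k,p,q)$ is \emph{admissible} if $k\in\mathbb Z^d$, $1\le|k|\le\sqrt2$, and $p,q\in C^\infty(\T^d;\R^d)$ satisfy $p\cdot k=q\cdot k=0$. Its stress is
\begin{equation}\label{Q}
Q(p,q)=p\otimes p-q\otimes q+\kappa\,(q\otimes p-p\otimes q),\qquad\kappa=\frac{2\sqrt{\nu\eta}}{\nu+\eta}.
\end{equation}

\begin{lemma}\label{lem:geometry}
Let $M$ be a smooth matrix field, and let $\rho\ge0$ be smooth, with $\rho>0$ on $\supp M$ and $|M|\le\rho^2$. Consider either of the cases
\[
\text{\rm(a)}\quad d\ge3,\qquad\qquad\text{\rm(b)}\quad d\ge2\text{ and }M=M^s .
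\]
There are $J=d^2$ admissible triples $(k_j,p_j,q_j)$ with
\[
\sum_{j=1}^J\cD Q(p_j,q_j)=-\cD M,\qquad |p_j|+|q_j|\le C\rho,\qquad |k_J|=1,\qquad|p_J|\ge\rho .
\]
In case {\rm(a)} we can take $|q_J|\ge\rho$. In case {\rm(b)} we can take all $q_j=0$.
\end{lemma}

\begin{proof}
The fields $M/\rho$ and $M/\rho^2$, extended by zero, are smooth.

(a) Let $F=-\frac14(M^s+\kappa^{-1}M^a)$. For each ordered pair $(i,j)$ choose $l\notin\{i,j\}$ and set
\[
k=e_l,\qquad p=\frac{F_{ij}}\rho\,e_i+\rho\,e_j,\qquad q=\frac{F_{ij}}\rho\,e_i-\rho\,e_j .
\]
Then $Q(p,q)=4F_{ij}\big((e_i\otimes e_j)^s+\kappa(e_i\otimes e_j)^a\big)$. The sum over $(i,j)$ is $4(F^s+\kappa F^a)=-M$. List a triple with $i\ne j$ last.

(b) Take $q=0$. For $i<j$ and $\sigma=\pm1$ use
\[
k=e_i-\sigma e_j,\qquad p=\rho\Big(1-\frac{\sigma M_{ij}}{2\rho^2}\Big)^{1/2}(e_i+\sigma e_j).
\]
For each $i$ choose $l\ne i$ and use
\begin{equation}\label{diagonal}
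k=e_l,\qquad p=\rho\Big(2-\frac{M_{ii}}{\rho^2}\Big)^{1/2}e_i .
\end{equation}
The sum of the matrices $p\otimes p$ is $2d\rho^2\Id-M$, and \eqref{DS} applies. Any of the triples \eqref{diagonal} may be listed last.
\end{proof}

\subsection{Heuristics of the construction}

An admissible triple defines a shear wave with amplitude and frequency of order $N$. The wave decays in time $N^{-2}$, and its self-interaction leaves behind the field $-\cD Q(p,q)$. So if we add both the wave and $\cD Q(p,q)$ to the datum of a classical solution, the solution is nearly unchanged for $t\gg N^{-2}$.

We start from the target $\cU$, whose datum has the form $V\ini+\cD M_0$. By Lemma~\ref{lem:geometry}, inserting $J$ waves removes $\cD M_0$ from the datum and leaves the data of the waves, which we write as $\cD M_1$. The new matrix has size about $\|M_0\|_\infty^{1/2}$ and is supported in thin slabs. On repetition the matrices stay bounded, which gives the Type~I bound. Their supports shrink, which gives a weak solution with datum $V\ini$ in the limit.

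The waves are inserted one at a time, each into an exact solution and with its frequency chosen last. Different waves therefore need not have disjoint supports. This matters in three dimensions, because a wave carrying both $p$ and $q$ is concentrated on slabs, and slabs with different normals intersect.

\section{Building blocks}\label{sec:blocks}

Fix a nonzero $\Psi_0\in C_c^\infty((0,2\pi))$ with integral zero. For $\theta\in(0,1)$, let $\Psi$ be the $2\pi$-periodic function that equals a constant multiple of $\Psi_0(s/\theta)$ on $[0,2\pi)$. Put
\[
G=\Psi'',\qquad g=\Psi''',\qquad g_\tau=e^{\tau\partial_s^2}g,
\]
and choose the constant so that $\int_\T G^2=1$. Then $\Psi$ is supported in the arc $I=(0,2\pi\theta)$, which has measure $\theta$. Moreover $\|G\|_\infty\le C\theta^{-1/2}$ and $\|g_\tau\|_\cA\le C_\theta e^{-\tau}$. By Parseval's identity,
\begin{equation}\label{parseval}
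\int_0^\infty\!\!\int_\T g_{\alpha\tau}\,g_{\beta\tau}\,d\tau=\sum_{n\ne0}\frac{n^2|\hat G(n)|^2}{(\alpha+\beta)n^2}=\frac1{\alpha+\beta},\qquad\alpha,\beta>0 .
\end{equation}

Fix an admissible triple $(k,p,q)$. For a positive integer $N$ and a smooth field $a\perp k$, define
\begin{align*}
Y_N[a]&=\frac1{N^2|k|^3}\div\big(\Psi(Nk\cdot x)(a\otimes k-k\otimes a)\big)\\
&=\frac{\Psi'(Nk\cdot x)}{N|k|}\,a+\frac{\Psi(Nk\cdot x)}{N^2|k|^3}\big((k\cdot\nabla)a-k\div a\big).
\end{align*}
This field is divergence-free, being the divergence of a skew matrix. Set
\[
Y_N=\big(Y_N[\sqrt{2\nu}\,p],\,Y_N[\sqrt{2\eta}\,q]\big),\qquad M_N=\cS Y_N .
\]
Then $\cD M_N=\Delta Y_N$ by \eqref{DS}, and $M_N$ is symmetric if $q=0$. Since $\nabla Y_N[a]=G(Nk\cdot x)\,a\otimes k/|k|+O(N^{-1})$, we have
\begin{equation}\label{MN}
\begin{gathered}
|M_N|\le C\theta^{-1/2}(|p|+|q|)+O(N^{-1}),\\
\supp M_N\subset(\supp p\cup\supp q)\cap\{x:Nk\cdot x\in I\}.
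\end{gathered}
\end{equation}

\section{The principal part of the solution}\label{sec:principal}

With $\lambda=N|k|$, the principal part of the wave is
\[
W_N(x,t)=\lambda\Big(\sqrt{2\nu}\,g_{\nu\lambda^2t}(Nk\cdot x)\,p(x),\ \sqrt{2\eta}\,g_{\eta\lambda^2t}(Nk\cdot x)\,q(x)\Big).
\]
It satisfies
\begin{equation}\label{W}
|W_N|\le C_\theta(|p|+|q|)Ne^{-c_0N^2t},\qquad\|W_N(t)\|_\cA\lesssim Ne^{-c_0N^2t}.
\end{equation}
Also $\int_0^\infty|W_N|^2dt=\Gamma(Nk\cdot x)(|p|^2+|q|^2)$, where $\Gamma=2\int_0^\infty g_\tau^2\,d\tau$ has mean one by \eqref{parseval}. Hence
\begin{equation}\label{WL2}
\lim_{N\to\infty}\|W_N\|^2_{L^2(\T^d\times(0,\infty))}=\|p\|_2^2+\|q\|_2^2 .
\end{equation}

All errors will be measured against
\[
E_N(t)=(1+N^2t)^{-1/2}.
\]
For any fixed $c>0$ we have $e^{-cN^2t}+N^{-1}\lesssim E_N(t)$ on $[0,T]$.

\begin{lemma}\label{lem:errors}
For $t\in[0,T]$,
\begin{align}
\|e^{tL}\cD M_N-W_N(t)\|_\cA&\lesssim E_N(t),\label{err1}\\
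\|e^{tL}\cD Q(p,q)-\cB(W_N,W_N)(t)\|_\cA&\lesssim E_N(t).\label{err2}
\end{align}
\end{lemma}

\begin{proof}
By the product rule, $\Delta Y_N[a]$ equals $\lambda g(Nk\cdot x)a$ plus finitely many terms $N^{-j}\Psi^{(i)}(Nk\cdot x)b(x)$, with $i,j\ge0$ and $b$ smooth and independent of $N$. Every $\Psi^{(i)}$ has mean zero. Applying \eqref{heat1} to the first term and \eqref{heat2} to the others gives \eqref{err1}.

For \eqref{err2}, write
\[
W_N^+\otimes W_N^-=\sum_{j=1}^3\lambda^2\gamma_j(Nk\cdot x,\lambda^2t)\,Q_j(x),
\]
where $Q_1=p\otimes p$, $Q_2=-q\otimes q$, $Q_3=\kappa(q\otimes p-p\otimes q)$, and
\[
\gamma_1(\cdot,\tau)=2\nu g_{\nu\tau}^2,\qquad\gamma_2(\cdot,\tau)=2\eta g_{\eta\tau}^2,\qquad\gamma_3(\cdot,\tau)=(\nu+\eta)g_{\nu\tau}g_{\eta\tau}.
\]
We have $\|\gamma_j(\cdot,\tau)\|_\cA\lesssim e^{-2c_0\tau}$. By \eqref{parseval}, the mean $\bar\gamma_j(\tau)$ of $\gamma_j(\cdot,\tau)$ satisfies $\int_0^\infty\bar\gamma_j\,d\tau=1$.

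Each $Q_j$ is symmetric or skew, and $Q_jk=0$. So the divergence does not act on the fast variable:
\[
\div\big(\gamma_j(Nk\cdot x,\tau)Q_j\big)=\gamma_j(Nk\cdot x,\tau)\div Q_j .
\]
By \eqref{heat2}, the contribution of $\gamma_j-\bar\gamma_j$ to $\cB(W_N,W_N)(t)$ is therefore bounded in $\cA$ by a constant times
\[
\int_0^tN^2e^{-2c_0N^2s}\big(e^{-c_0N^2(t-s)/8}+N^{-2}\big)\,ds\lesssim E_N(t).
\]
The contribution of $\bar\gamma_j$, minus $e^{tL}\cD Q_j$, equals
\[
\int_0^t\lambda^2\bar\gamma_j(\lambda^2s)\big(e^{(t-s)L}-e^{tL}\big)\cD Q_j\,ds-\Big(\int_{\lambda^2t}^\infty\bar\gamma_j\,d\tau\Big)e^{tL}\cD Q_j .
\]
Since $Q_j$ is smooth, $\|(e^{(t-s)L}-e^{tL})\cD Q_j\|_\cA\lesssim s$. The last display is thus $O(N^{-2}+e^{-2c_0N^2t})$ in $\cA$. Summing over $j$ proves \eqref{err2}.
\end{proof}

\section{Construction of perturbation}\label{sec:perturbation}

We now insert a wave into an arbitrary classical solution. Neither the solution nor the amplitudes $p,q$ need be small.

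\begin{proposition}\label{prop:wave}
Let $V$ be a classical solution on $[0,T]$. Fix $\theta$ and an admissible triple. For all large $N$, the classical solution $V^N$ with datum
\[
V^N(0)=V(0)+\cD Q(p,q)+\cD M_N
\]
exists on $[0,T]$, and $R_N=V^N-V-W_N$ satisfies
\begin{equation}\label{R}
\|R_N(t)\|_\cA\lesssim E_N(t),\qquad0\le t\le T .
\end{equation}
Consequently, for all $m$ and $t_0>0$,
\begin{equation}\label{limits}
\sup_{t\le T}\sqrt t\,\|R_N(t)\|_\infty+\|R_N\|_{L^2_tL^\infty_x}+\|V^N-V\|_{C^m(\T^d\times[t_0,T])}\xrightarrow[N\to\infty]{}0 .
\end{equation}
\end{proposition}

\begin{proof}
We drop the subscript from $R_N$, $W_N$ and $E_N$. As long as $V^N$ exists, \eqref{mild} gives
\begin{align*}
R={}&\big(e^{tL}\cD M_N-W\big)+\big(e^{tL}\cD Q(p,q)-\cB(W,W)\big)-\cB(V,W)-\cB(W,V)\\
&-\cB(V+W,R)-\cB(R,V+W)-\cB(R,R).
\end{align*}
We use two elementary bounds. For $0<\beta<1$ and $c>0$,
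\begin{gather}
\int_0^t(t-s)^{-\beta}N^{2-2\beta}e^{-cN^2s}\,ds\lesssim E(t)^{2\beta},\label{int1}\\
\int_0^t(t-s)^{-2/3}E(s)^{4/3}\,ds\lesssim t^{1/3}E(t)^{4/3}.\label{int2}
\end{gather}
The first follows by substituting $\tau=N^2s$, and the second from $E(s)\le(t/s)^{1/2}E(t)$.

By Lemma~\ref{lem:errors}, \eqref{bilinear}, \eqref{W} and \eqref{int1} with $\beta=\frac12$, the first line of the formula for $R$ is $O(E(t))$ in $\cA$. Let $y(t)=\|R(t)\|_\cA/E(t)$. This function is continuous and $y(0)\lesssim1$. On any initial interval on which $y\le N^{1/2}$,
\[
E(t)y(t)\lesssim E(t)+\int_0^t(t-s)^{-1/2}\Big[Ne^{-c_0N^2s}+E(s)\big(1+N^{1/2}E(s)\big)\Big]y(s)\,ds .
\]
Apply H\"older's inequality with exponents $\frac43$ and $4$. For the first term in brackets, put $(t-s)^{-1/2}N^{1/2}e^{-c_0N^2s/2}$ in $L^{4/3}$ and use \eqref{int1} with $\beta=\frac23$. For the second, put $(t-s)^{-1/2}E(s)$ in $L^{4/3}$ and use \eqref{int2}. Both norms are $O(E(t))$, so
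\[
y(t)^4\lesssim1+\int_0^t\Big(N^2e^{-2c_0N^2s}+1+N^2E(s)^4\Big)y(s)^4\,ds .
\]
The weight has integral at most $(2c_0)^{-1}+T+1$. Gr\"onwall's inequality gives $y\lesssim1$. For large $N$ this improves the assumption $y\le N^{1/2}$. By continuity and the continuation criterion, $V^N$ exists on $[0,T]$ and \eqref{R} holds.

The first two limits in \eqref{limits} follow from $\sqrt t\,E\le N^{-1}$ and $\int_0^TE^2dt=N^{-2}\log(1+N^2T)$. By \eqref{W} and \eqref{R}, $V^N\to V$ uniformly on $[t_0/2,T]$. Parabolic smoothing and interpolation give the third limit.
\end{proof}

One generation of the cascade consists of $J$ such insertions. We call a power of two \emph{dyadic}.

\begin{proposition}\label{prop:step}
Let $V$ be a classical solution on $[0,T]$, and let $M,\rho$ be as in case {\rm(a)} or {\rm(b)} of Lemma~\ref{lem:geometry}. Let $\Omega\supset\supp\rho$ be open and nonempty. Let $\theta,\delta\in(0,1)$ with $\delta<T$, let $m\in\mathbb N$, and let $\cN$ be an infinite set of dyadic integers.

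There are a classical solution $V'=(u',B')$ on $[0,T]$, a smooth matrix field $M'$, a nonempty open set $\Omega'\subset\Omega$, and frequencies $\delta^{-1}<N_1<\dots<N_J$ in $\cN$ such that:
\begin{enumerate}[\rm(i)]
\item $V'(0)=V(0)-\cD M+\cD M'$, and $M'$ is symmetric in case {\rm(b)}.
\item $\supp M'\subset\Omega'$, $|\Omega'|\le2J\theta|\Omega|$, and $\|M'\|_\infty\le C\theta^{-1/2}\|\rho\|_\infty+\delta$.
\item $\|V'-V\|_{C^m(\T^d\times[\delta,T])}\le\delta$ and $\|V'-V\|_{L^2_{t,x}}\le C\|\rho\|_2+\delta$.
\item For some $r\ge0$ with $\sup_t\sqrt t\,r(t)+\|r\|_{L^2(0,T)}\le\delta$,
\[
|V'-V|(x,t)\le C_\theta\,\rho(x)\sum_{j=1}^JN_je^{-c_0N_j^2t}+r(t).
\]
\item At $t'=N_J^{-2}$ we have $\sqrt{t'}\,\|u'(t')\|_\infty\ge c_\theta\|\rho\|_\infty$. In case {\rm(a)} the same holds for $B'$.
\end{enumerate}
Each $N_j$ may be any element of $\cN$ that is large enough in terms of the earlier choices.
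\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:wave} successively to the triples of Lemma~\ref{lem:geometry}, each time with the solution just obtained as background. Let $V'$ be the last solution and $M'$ the sum of the $J$ matrices $M_{N_j}$. Then (i) holds.

Set $\Omega'=\bigcup_j\{x\in\Omega:N_jk_j\cdot x\in I\}$. The measure of the $j$-th set tends to $\theta|\Omega|>0$ as $N_j\to\infty$. With \eqref{MN}, this gives (ii). Items (iii) and (iv) follow from \eqref{W}, \eqref{WL2} and \eqref{limits}.

For (v), recall that $|k_J|=1$. The background solution and $R_{N_J}$ are bounded independently of $N_J$, so
\[
N_J^{-1}\|u'(N_J^{-2})\|_\infty\longrightarrow\sqrt{2\nu}\,\|g_\nu\|_\infty\|p_J\|_\infty\qquad(N_J\to\infty).
\]
Here $g_\nu\not\equiv0$ and $|p_J|\ge\rho$. The argument for $B'$ uses $\eta$ and $q_J$ in the same way.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

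\subsection{Proof of Theorem \ref{thm:main}}

We use case (a) of Lemma~\ref{lem:geometry} for the main statement, and case (b) for the statement with $H(0)=B\ini$. Fix $\theta=1/(4J)$ and an infinite set $\cN$ of dyadic integers.

\textbf{Step 1: iteration.} Set
\[
V_0=\cU,\qquad M_0=\cS\Delta^{-1}(\cU(0)-V\ini),\qquad\Omega_0=\T^d,
\]
and choose $a_0>0$ with $a_0^2\ge\|M_0\|_\infty$. The matrix $M_0$ is symmetric if $H(0)=B\ini$. We construct classical solutions $V_n$ on $[0,T]$, smooth matrices $M_n$ and nonempty open sets $\Omega_n$ with
\begin{equation}\label{induction}
V_n(0)=V\ini+\cD M_n,\quad\supp M_n\subset\Omega_n,\quad|\Omega_n|\le2^{-n},\quad\|M_n\|_\infty\le a_n^2 .
\end{equation}
For $n=0$ this follows from \eqref{DS}.

Given \eqref{induction}, choose $\chi_n\in C_c^\infty(\Omega_n;[0,1])$ with maximum one and $\chi_n=1$ on $\supp M_n$. Apply Proposition~\ref{prop:step} with $\rho=a_n\chi_n$, with $m+n$ derivatives, and with $\delta=\delta_n\le a_n$. Call the output $V_{n+1},M_{n+1},\Omega_{n+1}$, the frequencies $N_{n,j}$, and put $t_n=N_{n,J}^{-2}$. We require
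\[
\delta_0\le\varepsilon/2,\qquad\delta_{n+1}\le\min\{\delta_n/2,\,t_n\}.
\]
In particular, all the frequencies are distinct. By (ii), $\|M_{n+1}\|_\infty\le C_1a_n$ with $C_1=C_1(d,\nu,\eta)$. So \eqref{induction} propagates with $a_{n+1}=(C_1a_n)^{1/2}$, that is,
\begin{equation}\label{an}
a_n=C_1(a_0/C_1)^{2^{-n}}.
\end{equation}
Thus $a_n\le\max\{a_0,C_1\}$ and $a_n\to C_1$.

\textbf{Step 2: the limit.} By (iii), $V_n$ converges with all derivatives on compact subsets of $\T^d\times(0,T]$ to a classical solution $V$. Item 1 holds because $\sum\delta_n\le\varepsilon$. Summing (iv) gives
\begin{equation}\label{sum}
|V-\cU|(x,t)\le C\sum_{n\ge0}a_n\mathbf 1_{\Omega_n}(x)\sum_{j=1}^JN_{n,j}e^{-c_0N_{n,j}^2t}+r(t),
\end{equation}
where $\sup_t\sqrt t\,r(t)+\|r\|_{L^2}\le\varepsilon$. Item (iv) also gives $\|V_{n+1}-V_n\|_{L^2_tL^p_x}\le Ca_n2^{-n/p}+\delta_n$. Hence $V_n\to V$ in $L^2_tL^p_x$ for every $p<\infty$, and
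\begin{equation}\label{Lp}
\|V-\cU\|_{L^2_tL^p_x}\le C\Lambda_p(a_0)+\varepsilon,\qquad\Lambda_p(a_0):=\sum_{n\ge0}a_n2^{-n/p}.
\end{equation}
Since $\|M_n\|_1\le a_n^22^{-n}\to0$, we have $V_n(0)\to V\ini$ in distributions. Strong convergence in $L^2_{t,x}$ lets us pass to the limit in Definition~\ref{def:weak}. So $V$ is a weak solution with datum $V\ini$.

\textbf{Step 3: the rate.} The sum of $Ne^{-c_0N^2t}$ over all dyadic $N$ is at most $Ct^{-1/2}$. Therefore \eqref{sum} gives item 2 with
\[
K=C\max\{a_0,C_1\}+1+\sqrt T\,\|\cU\|_{L^\infty_{t,x}},
\]
which is independent of $m$ and $\varepsilon$. Finitely many generations do not affect $\limsup_{t\to0+}\sqrt t\,\|V(t)\|_\infty$, and $a_n\to C_1$. This gives $C_*$.

The generations after the $n$-th change the solution at time $t_n$ by at most $\sum_{j>n}\delta_j\le1$. So (v) gives $\sqrt{t_n}\,\|u(t_n)\|_\infty\ge c_\theta a_n-\sqrt{t_n}$, and the same for $B$ in case (a). Item 3 follows after discarding finitely many $n$.

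In case (b), every $V_n$ has magnetic datum $B\ini$. If $B\ini=0$, every $V_n$ has zero magnetic field, and so does $V$. \qed

\subsection{Proof of Corollary \ref{cor:reconnection}}

Near each component of $\mathcal L$ choose tubular coordinates $(s,y_1,y_2)$, with $s$ periodic and volume form $h\,ds\wedge dy_1\wedge dy_2$, $h>0$. Let $A_1$ be the vector field dual to the one-form $y_1\,dy_2+y_1y_2\,ds$. Then
\[
\curl A_1=h^{-1}(\partial_s+y_1\partial_{y_1}-y_2\partial_{y_2}),
\]
which has that component as a hyperbolic closed orbit.

Let $\bar B$ be the mean of $B\ini$. In the ball containing $\mathcal L$ we have $\bar B=\curl A_0$, with $A_0=\frac12\bar B\times x$. Take a cutoff $\chi$ supported in the tubes and equal to one near $\mathcal L$, and set
\[
H(0)=\bar B+\curl\big(\chi(A_1-A_0)\big),\qquad U(0)=u\ini .
\]
Hyperbolic closed orbits persist, up to a small isotopy, under $C^1$-small perturbations. So all fields within some $C^1$ distance $2\delta$ of $H(0)$ have closed lines forming a link isotopic to $\mathcal L$. Choose $T$ so that the classical solution $(U,H)$ exists on $[0,T]$ with $\|H(t)-H(0)\|_{C^1}\le\delta$. Now apply Theorem~\ref{thm:main} with $m=1$ and $\varepsilon<\delta$.

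For helicity, use instead $H(0)=b\,(\sin x_3,\pm\cos x_3,0)$, whose helicity is $\pm b^2$. Helicity is continuous in $C^1$, so the same argument applies. \qed

\subsection{Proof of Theorem \ref{thm:planar}}

\textbf{Item 1.} Let $\nabla^\perp=(-\partial_2,\partial_1)$. Write $B\ini=\nabla^\perp A\ini$, where $A\ini$ is a linear function plus a smooth periodic one. Write $B-B\ini=\nabla^\perp\psi$ with $\psi$ periodic. We choose the mean of $\psi$, a linear function of $t$ vanishing at $t=0$, so that the induction equation becomes
\begin{equation}\label{flux}
\partial_t\psi+u\cdot\nabla\psi-\eta\Delta\psi=F:=-u\cdot\nabla A\ini+\eta\Delta A\ini .
\end{equation}
Here $\|F(t)\|_\infty\le Ct^{-1/2}$, where $C$ now denotes constants depending on $K,T,\eta,B\ini$. Since $V$ is a weak solution, $\psi\in L^2_tH^1_x$, and $\psi(t)\to0$ in distributions as $t\to0+$.

We first show that this convergence is strong along a sequence. The energy identity on $[s,T]$ reads
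\[
\|\psi(s)\|_2^2=\|\psi(T)\|_2^2+2\eta\int_s^T\|\nabla\psi\|_2^2\,dt-2\int_s^T\langle F,\psi\rangle\,dt .
\]
As $F\in L^1_tL^2_x$, it follows that $\psi\in L^\infty_tL^2_x$. Writing $u\cdot\nabla\psi=\div(u\psi)$, we obtain $\|\partial_t\psi\|_{H^{-1}}\lesssim t^{-1/2}+\|\nabla\psi\|_2$. Integration from zero gives $\|\psi(s)\|_{H^{-1}}\lesssim\sqrt s$, and hence
\[
\|\psi(s)\|_2^2\le\|\psi(s)\|_{H^{-1}}\|\psi(s)\|_{H^1}\lesssim\sqrt s\,\|\psi(s)\|_{H^1}.
\]
Because $\|\psi\|_{H^1}^2$ is integrable, the right side tends to zero along some sequence $\tau_n\to0+$.

The propagator of the homogeneous equation in \eqref{flux} is a contraction on $L^2$ and on $L^\infty$. Apply Duhamel's formula from time $\tau_n$ and let $n\to\infty$. This yields
\begin{equation}\label{psi}
\|\psi(t)\|_\infty\le\int_0^t\|F(s)\|_\infty\,ds\le C\sqrt t ,
\end{equation}
which proves the $H^{-1}$ bound. If $B\ini=0$, then $F=0$ and so $B\equiv0$.

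To bound $\nabla\psi$, fix $t$ and put $s=(1-\sigma)t$ with $0<\sigma\le\frac12$. For $\tau\in(s,t]$, Duhamel's formula for the heat equation and \eqref{psi} give
\[
\|\nabla\psi(\tau)\|_\infty\le\frac{C\sqrt t}{\sqrt{\tau-s}}+\frac C{\sqrt t}\int_s^\tau\frac{1+\|\nabla\psi(\tau')\|_\infty}{\sqrt{\tau-\tau'}}\,d\tau' .
\]
So the finite quantity $Z=\sup_{s<\tau\le t}\sqrt{\tau-s}\,\|\nabla\psi(\tau)\|_\infty$ satisfies $Z\le C\sqrt t+C\sqrt\sigma\,Z$. Fix $\sigma$ small enough to absorb the last term. Then $\|\nabla\psi(t)\|_\infty\le C\sigma^{-1/2}$, and $B$ is bounded.

\textbf{Item 2.} Sufficiency is the last part of Theorem~\ref{thm:main}. For necessity, the mean passes to the limit. So does the bound of item 1, which gives $\|H(t)-B\ini\|_{H^{-1}}\le C\sqrt t$. Hence $H(0)=B\ini$.

\textbf{Item 3.} Choose $l\in\{1,2\}$, $b>0$ and a nonempty open set $\Omega_0$ on which $|B_l\ini|\ge b$. Let $\cU$ be the classical solution with datum $V\ini$, which is global because $d=2$. Run the iteration \eqref{induction} in case (b), starting from $M_0=0$ and this $\Omega_0$, but with $a_n=C_1+n$. This is allowed because $a_{n+1}^2\ge C_1a_n$. Step 2 of the proof of Theorem~\ref{thm:main} is unchanged, so the limit is a weak solution, classical on $(0,T]$, that satisfies \eqref{sum}.

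Take every frequency $N$ of generation $n$ so large that $\omega\ge a_n$ on $(0,N^{-1}]$ and $a_ne^{-c_0N/2}\le1$. Then $a_ne^{-c_0N^2t}\le\omega(t)e^{-c_0N^2t/2}$ for all $t$, and \eqref{sum} gives the bound on $u$.

In generation $n$, list last the triple \eqref{diagonal} with $k=e_l$. It has $p=\alpha e_i$, where $i\ne l$ and $\alpha\ge\rho$. Let $(u^N,B^N)$ be the solution obtained by inserting this wave at frequency $N$. Since $q=0$, estimate \eqref{R} shows that $B^N$ is bounded uniformly in $N$. Also $B^N(0)=B\ini$.

Pick $x_*\in\Omega_n$ with $\rho(x_*)=a_n$, and points $x_N\to x_*$ with $Ne_l\cdot x_N\in2\pi\mathbb Z$. On $\R^2\times[0,1]$ define
\[
\tilde u^N(y,s)=N^{-1}u^N(x_N+y/N,s/N^2),\qquad\tilde B^N(y,s)=B^N(x_N+y/N,s/N^2).
\]
These fields are uniformly bounded and satisfy the induction equation. By \eqref{R}, $\tilde u^N$ converges locally uniformly to $\tilde u=\sqrt{2\nu}\,\alpha(x_*)g_{\nu s}(y_l)e_i$. By Duhamel's formula the fields $\tilde B^N$ are equicontinuous. Every limit is a bounded mild solution of the linear induction equation with velocity $\tilde u$ and constant datum $B\ini(x_*)$. That solution is unique, and it equals
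\[
B\ini(x_*)+\sqrt{2\nu}\,\alpha(x_*)B\ini_l(x_*)\,\beta(y_l,s)\,e_i,
\]
where $\partial_s\beta-\eta\beta''=g_{\nu s}'$ and $\beta(\cdot,0)=0$.

Each Fourier coefficient of $\beta(\cdot,1)$ is a positive multiple of the corresponding coefficient of $g'$, so $\beta(\cdot,1)\not\equiv0$. For large $N$ we conclude that
\[
\|B^N(N^{-2})\|_\infty\ge c\,b\,a_n-\|B\ini\|_\infty-1,
\]
with $c>0$ independent of $n$. Later generations change the field at this time by at most one. Since $a_n\to\infty$, the limit $B$ is unbounded near $t=0$. \qed

\subsection{Proof of Theorem \ref{thm:glue}}

Choose pairwise disjoint infinite sets $\cN_n$ of dyadic integers. Put $V=\cU^0$ on $[0,s_0]$ and $V=\cU^1$ on $[s_\infty,T]$. Given the smooth state $V(s_n)$, define $V$ on $(s_n,s_{n+1}]$ by the construction of Theorem~\ref{thm:main}, with target $\cU^1$, frequencies in $\cN_n$, initial amplitude $a_0^{(n)}$, and accuracy $\varepsilon_n<\min\{2^{-n},s_{n+1}-s_n\}$. For Navier--Stokes use case (b).

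The operator $\cS\Delta^{-1}$ is bounded on $L^\infty$. So for $n\geq1$ we may take $a_0^{(n)}=C\sqrt{\varepsilon_{n-1}}$. By \eqref{an} and dominated convergence, $\Lambda_p(a_0)\to0$ as $a_0\to0$ for each $p$. We can therefore choose $\varepsilon_{n-1}$ so small that $a_0^{(n)}\le1$ and $\Lambda_n(a_0^{(n)})\le2^{-n}$. As $\Lambda_p$ increases with $p$, \eqref{Lp} gives $V\in L^2_tL^p_x$ for every $p<\infty$.

By concatenation, $V$ is a weak solution on each $[0,s_n]$. Moreover $V(s_n)\to\cU^1(s_\infty)$ uniformly. We can thus let $n\to\infty$ in the weak formulation on $[0,s_n]$, including its boundary term at $s_n$. It follows that $V$ is a weak solution on $[0,T]$.

It remains to prove the weak-type bound. By \eqref{sum}, for $t\in(s_n,s_{n+1}]$,
\[
\|V(t)-\cU^1(t)\|_\infty\le C'f_n(t-s_n)+r_n(t),\qquad f_n(\tau)=\sum_{N\in\cN_n}Ne^{-c_0N^2\tau},
\]
where $C'$ is independent of $n$ and $\sum_n\|r_n\|_{L^2}^2<\infty$. Splitting the sum at $N^2\tau=1$ and using that the frequencies are dyadic, we find
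\[
f_n(\tau)\le C_2\sup_{N\in\cN_n}Ne^{-c_0N^2\tau/2}.
\]
Since the sets $\cN_n$ are disjoint, for every $\mu>0$,
\[
\sum_n\big|\{\tau>0:f_n(\tau)>C_2\mu\}\big|\le\sum_{N\text{ dyadic},\,N>\mu}\frac{2\log(N/\mu)}{c_0N^2}\le\frac C{\mu^2}.
\]
Hence $V\in L^{2,\infty}_tL^\infty_x$. \qed

\begin{remark}\label{rem:optimal}
Suppose $\cU^0\not\equiv\cU^1$. No gluing lies in $L^2_tL^\infty_x$. Otherwise $D=V-\cU^0$ would vanish, since
\[
\tfrac d{dt}\|D\|^2_{\dot H^{-1}}\le C\big(\|V\|_\infty+\|\cU^0\|_\infty\big)^2\|D\|^2_{\dot H^{-1}} .
\]
Next, suppose a gluing has finitely many singular times. Let $s>0$ be the first time from which $V=\cU^1$. Then $V$ is classical on some interval $(s-\delta,s)$. If it were bounded near $s$, it would extend smoothly to $s$, and backward uniqueness for classical solutions \cite{BT} would contradict the choice of $s$. So $V$ blows up in the usual sense as $t\to s-$.
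\end{remark}

\subsection{Proof of Theorem \ref{thm:rough}}

The matrix $F=\cS\Delta^{-1}(\cU(0)-V\ini)$ lies in $L^2\subset L^1$. Write $F=\sum_{n\ge0}F_n$ with $F_n$ smooth and $\|F_n\|_1\le4^{-n}$ for $n\ge1$. Starting from $V_0=\cU$ and $M_0=0$, we construct classical solutions $V_n$ and smooth matrices $M_n$ with
\[
V_n(0)=V\ini+\cD\Big(M_n+\sum_{j\ge n}F_j\Big),\qquad\|M_n\|_1\le4^{-n}.
\]
Given these, apply case (a) of Proposition~\ref{prop:step} with $m+n$ derivatives and
\[
M=M_n+F_n,\qquad\rho=(|M|^2+16^{-n})^{1/4},\qquad\Omega=\T^d,\qquad\delta=2^{-n-1}\varepsilon .
\]
By (ii), $\|M_{n+1}\|_1\le2J\theta\,(C\theta^{-1/2}\|\rho\|_\infty+1)$. This is at most $4^{-n-1}$ if $\theta=\theta_n$ is small enough.

The constant in (iii) does not depend on $\theta$, and $\|\rho\|_2^2\le3\cdot4^{-n}$ for $n\ge1$. Therefore $V_n$ converges in $L^2_{t,x}$, and with all derivatives for $t>0$. Also $V_n(0)\to V\ini$ in distributions. The limit is the required weak solution.

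For the global statement, take $T=1$, $m>d/2+1$, and let $\cU$ be the constant mean of $V\ini$. The difference $D=V-\cU$ has mean zero, and the terms coupling it to $\cU$ are skew-adjoint in $H^m$. So for $t\geq1$, as long as the classical continuation exists,
\[
\tfrac12\tfrac d{dt}\|D\|_{H^m}^2+c_0\|\nabla D\|_{H^m}^2\le C_m\|D\|_{H^m}\|\nabla D\|_{H^m}^2 .
\]
If $\varepsilon$ is small, then $\|D\|_{H^m}$ is small at $t=1$ and nonincreasing afterwards. The solution is thus classical on $(0,\infty)$. \qed

\appendix
\section{}

\begin{lemma}
Let $a\in C^\infty(\T^d)$, $k\in\mathbb Z^d\setminus\{0\}$ and $\lambda=N|k|$. Let $h\in\cA(\T)$ have mean zero, and put $h_\tau=e^{\tau\partial_s^2}h$. For $t\ge0$, with constants depending only on $a$,
\begin{align}
\big\|e^{t\Delta}\big(a\,h(Nk\cdot x)\big)-a\,h_{\lambda^2t}(Nk\cdot x)\big\|_\cA&\lesssim\|h\|_\cA\big(N^{-1}e^{-N^2t/8}+N^{-2}\big),\label{heat1}\\
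\big\|e^{t\Delta}\big(a\,h(Nk\cdot x)\big)\big\|_\cA&\lesssim\|h\|_\cA\big(e^{-N^2t/8}+N^{-2}\big).\label{heat2}
\end{align}
\end{lemma}

\begin{proof}
It suffices to treat $h(s)=e^{ins}$ with $n\ne0$. Put $\zeta=nNk$, so that $|\zeta|\ge N$. The left side of \eqref{heat1} equals
\[
\sum_\xi|\hat a(\xi)|\,\big|e^{-t|\zeta+\xi|^2}-e^{-t|\zeta|^2}\big| .
\]
The terms with $|\xi|>N/2$ sum to $O(N^{-2})$, because $a$ is smooth. For $|\xi|\le N/2$, the mean value theorem bounds the difference of exponentials by
\[
3t|\xi||\zeta|e^{-t|\zeta|^2/4}\le C|\xi|N^{-1}e^{-N^2t/8}.
\]
This proves \eqref{heat1}. Estimate \eqref{heat2} follows, since $\|h_{\lambda^2t}\|_\cA\le e^{-N^2t}\|h\|_\cA$.
\end{proof}

\end{document}
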